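# Dissipation Rate Constant of Nonlinear Anosov Maps in Dimension Three and Higher

Claude

*Autonomous unpublished manuscript*

## Abstract

We compute the constant in the logarithmic asymptotics of the dissipation time for open sets of nonlinear volume preserving Anosov maps of $\mathbb T^d$, in every dimension. Near each bunched hyperbolic automorphism, an open and dense set of maps has dissipation rate constant $1/\lambda^++1/\lambda^-$, where $\lambda^+$ and $-\lambda^-$ are the extreme Lyapunov exponents. All hyperbolic automorphisms of codimension one, and hence all those of $\mathbb T^3$, are bunched. The entropy formula known for linear maps is therefore unstable: an arbitrarily small smooth perturbation can shorten the dissipation time by a fixed fraction. On $\mathbb T^3$ we identify the exceptional perturbations and also give a formula valid far from linear maps. All results hold for both noisy and coarse-grained dynamics.

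## 1. Introduction

A conservative map $F$ of $\mathbb T^d$, perturbed at each step by noise of size $\epsilon$, gradually erases the fluctuations of any initial density. The dissipation time $\tau_c$ counts the steps needed to reduce all fluctuations by a fixed factor. For chaotic maps one looks for the *dissipation rate constant* $R_c=\lim_{\epsilon\to0}\tau_c/\ln(1/\epsilon)$.

The main classical result of Wołowski's dissertation [W], obtained with Fannjiang [FW], concerns diagonalizable ergodic automorphisms with stable noise. It states that $R_c=1/\hat h$, where $\hat h$ is the minimal dimensionally averaged entropy. For nonlinear Anosov maps, [W] and [FNW] give logarithmic bounds with unequal constants, one defined by $\|DF\|_\infty$ and the other by the mixing rate. The introduction of [W] leaves open whether $R_c$ exists for such maps, what its value is, and whether entropy determines it.

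Later work has mostly concerned the order of $\tau_c$. Feng and Iyer [FI] obtained $O(\ln^2\epsilon)$ from exponential mixing. Logarithmic order was proved for a piecewise linear hyperbolic model in [ELM] and for contact Anosov flows in [TZ]. Iyer, Lu and Nolen [ILN] gave explicit bounds for piecewise affine Bernoulli maps with cubic cylinders, which match when all branches expand equally. To our knowledge, the constant has not been determined on any open set of diffeomorphisms in dimension $d\ge3$.

The following table summarizes our results. Here $p$ runs over periodic points, whose extreme exponents are $\chi^+(p)$ and $-\chi^-(p)$.

| Map | $R_c$ |
|---|---|
| Open and dense set near a bunched automorphism of $\mathbb T^d$ | $\frac1{\lambda^+}+\frac1{\lambda^-}$ |
| Partially hyperbolic Anosov map of $\mathbb T^3$, not jointly integrable, with minimal strong unstable foliation | $\frac1{\lambda^+}+\max\left\{\frac1{\lambda^-},\ \sup_p\frac{1-\chi^+(p)/\lambda^+}{\chi^-(p)}\right\}$ |
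| Ergodic automorphism, diagonalizable or not | $1/\hat h$ |

For example, an automorphism with characteristic polynomial $x^3-3x+1$ has $R_c\approx2.84$, while its generic small perturbations have $R_c\approx2.53$. A linear map lets a Fourier mode stay close to a weakly expanded direction for a long time. For a generic nonlinear map that direction turns as one moves along a stable leaf, so almost every part of a wave is eventually stretched at the top rate.

Our key estimate says that averaging along stable leaves smooths a function at this top rate. It adapts to Anosov maps the weighted Sobolev estimate of Tsujii [T] for non-invertible maps; DeWitt and Dolgopyat [DD] prove a related estimate for random maps. We also use the stationary measure argument of Furstenberg and Kifer [FK], and a twisting condition modelled on Bonatti and Viana [BV]. Approximation by functions constant on cylinders was applied to dissipation times in [ILN].

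Section 2 contains the definitions and two general bounds. Section 3 states and proves the main theorems. Auxiliary proofs are collected in Section 4.

## 2. Dissipation time: definitions and general results

### 2.1 Setup and notation

Let $F$ be a diffeomorphism of $\mathbb T^d$ preserving Lebesgue measure $m$, and let $Uf=f\circ F$. Let $g$ be any symmetric probability density on $\mathbb R^d$ with a finite moment of some order $\alpha\in(0,2]$. Put
$$G f(x)=\int f(x+\epsilon v)g(v)\,dv,\qquad T=GU,\qquad \tilde T^{(n)}=GU^nG .$$
Unmarked norms are $L^2$ norms, and operator norms are taken on the zero-mean subspace $L^2_0$. The times $\tau_c$ and $\tilde\tau_c$ are the least $n$ with $\|T^n\|<e^{-1}$ and $\|\tilde T^{(n)}\|<e^{-1}$, respectively. Taking adjoints shows that these norms are the same for $F$ and $F^{-1}$.

Write $L=\ln(1/\epsilon)$. Limits refer to $\epsilon\to0$ unless stated otherwise. We call a number $R$

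- a *lower rate* if, for each $\delta>0$, both norms tend to $1$ uniformly in $n\le(R-\delta)L$;
- an *upper rate* if both norms tend to $0$ whenever $n/L$ has a finite limit larger than $R$.

If $R$ is both, we say that $F$ has *cutoff at $R$*. In that case $\tau_c/L\to R$ and $\tilde\tau_c/L\to R$, whatever threshold is used.

For ergodic $F$, let $\lambda^\pm$ be the top Lyapunov exponent of $F^{\pm1}$ with respect to $m$.

### 2.2 Lyapunov exponents and general lower bound

Call the segment $x,\dots,F^tx$ *$(\lambda,\eta)$-regular* if $\|DF^l(F^ix)\|\le e^{\lambda l+\eta t}$ whenever $i,l\ge0$ and $i+l\le t$.

Choose $N$ so that $b=N^{-1}\ln\|DF^N\|$ has mean below $\lambda^++\eta/2$. Subadditivity gives $\ln\|DF^l\|\le\sum_{i<l}b\circ F^i+C$. Hence long segments that start or end at a Birkhoff generic point are $(\lambda^+,\eta)$-regular.

**Lemma 2.1.** *Let $F$ be $C^2$, let $\lambda,\eta>0$, let $t$ be large, and suppose $\zeta e^{(\lambda+4\eta)t}\le1$. If $x,\dots,F^tx$ is $(\lambda,\eta)$-regular, then every $\zeta$-pseudo-orbit with $x_0=x$ satisfies*
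$$|x_l-F^lx|\le\zeta e^{\lambda l+2\eta t},\qquad l\le t.$$

**Proof.** The errors $u_l=x_l-F^lx$ satisfy $u_{l+1}=DF(F^lx)u_l+O(\zeta+|u_l|^2)$. If the bound holds for $i<l$, then $|u_i|^2\le\zeta e^{\lambda i}$ for these $i$. Thus $|u_l|\le Ct\zeta e^{\lambda l+\eta t}$, which closes the induction. ∎

**Lemma 2.2.** *Fix $\kappa>0$ and let $t_\pm=O(L)$. Let $f=f_\epsilon$ satisfy $|f|=1_E$ and $\limsup|\int f|/\|f\|<1$. Suppose that the following holds for both signs and for all $x\in E$ outside a set of measure $o(m(E))$. Every $\epsilon^{1-\kappa}$-pseudo-orbit of $F^{\pm1}$ of length $t_\pm$ starting at $F^{\mp t_\pm}x$ ends at a point $x'$ with $f(x')=f(x)+o(1)$, uniformly. Then $\|T^n\|$ and $\|\tilde T^{(n)}\|$ tend to $1$ uniformly in $n<t_++t_-$.*

**Proof.** Let $S$ be a product of $t_+$ factors, each equal to $U$ or $GU$. It is the transition operator of a random orbit. By the moment assumption, this orbit is an $\epsilon^{1-\kappa}$-pseudo-orbit with probability $1-O(L\epsilon^{\kappa\alpha})$. Hence $\langle Sf,U^{t_+}f\rangle=(1+o(1))\|f\|^2$. Since $S$ is a contraction, $Sf\simeq U^{t_+}f$, where $\simeq$ means equality up to $o(\|f\|)$. The same argument applies to products of $U^{-1}$ and $U^{-1}G$.

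For $0\le i\le t_+$ and $0\le j<t_-$ we obtain
$$T^if\simeq U^if\simeq GU^if,\qquad T^{*j}f\simeq U^{-j}f\simeq GU^{-j}f .$$
Pairing with $f$ then gives $T^jU^{-j}f\simeq f$. So both $T^{i+j}$ and $\tilde T^{(i+j)}$ map $U^{-j}f$ to $U^if$, up to $o(\|f\|)$. Subtracting the mean of $f$ leaves the errors unchanged and leaves a function of norm at least $c\|f\|$. ∎

**Theorem 2.3.** *If $F$ is $C^2$ and ergodic with $\lambda^\pm>0$, then $1/\lambda^++1/\lambda^-$ is a lower rate.*

**Proof.** Take $f=e^{2\pi ix_1}$ and $t_\pm=\lfloor(1-\delta)L/\lambda^\pm\rfloor$. Apply Lemmas 2.1 and 2.2 with $\kappa,\eta$ small compared with $\delta$. ∎

### 2.3 Noiseless correlations and general upper bound

Call $f\in L^2_0$ *admissible* if $\|f\|\le1$ and $\|\nabla f\|\le1/\epsilon$. Define
$$\Gamma_\epsilon(n)=\sup\{|\langle f,U^nf'\rangle|:\ f,f'\text{ admissible}\}.$$

**Proposition 2.4.** *Let $F$ be Anosov with $E^s$ and $E^u$ of class $C^1$. Suppose that $\Gamma_\epsilon(n)\to0$ whenever $n/L$ has a finite limit larger than $R$. Then $R$ is an upper rate.*

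The proof is given in Section 4.

## 3. Dissipation time of Anosov maps

### 3.1 Preliminaries

From now on, nonlinear maps $F$ are volume preserving $C^3$ Anosov diffeomorphisms. We use the standard theory of such maps [Bo, HPS]. Let
$$\mu^+=\lim_{n\to\infty}\frac1n\ln\min\{|DF^nv|:\ v\in E^u,\ |v|=1\},$$
and let $\mu^-$ be the same quantity for $F^{-1}$. Then $0<\mu^\pm\le\lambda^\pm$.

Suppose that $E^s$ is $C^1$. Stable holonomy then transports a covector $\xi$ annihilating $E^s(x)$ to a covector $\xi_z$ at each $z\in W^s(x)$. In a foliation chart, $\xi_z$ has constant components. Call $z$ *fast for $\xi$* if
$$\liminf_{n\to\infty}\frac1n\ln|\xi_z\circ DF^n(F^{-n}z)|\ge\lambda^+ .$$

**Definition 3.1.** $F$ is *nondegenerate* if there are $r_0,c>0$ with the following property. For every $x$ and every nonzero $\xi$ annihilating $E^s(x)$, the fast points in the stable ball $W^s_{r_0}(x)$ have leaf volume at least $c$.

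A hyperbolic automorphism is *bunched* if $\max(\lambda^+,\lambda^-)<\mu^++\mu^-$. This is automatic when $\dim E^s=1$, because then $\mu^-=\lambda^-\ge\lambda^+$. The same holds when $\dim E^u=1$.

On $\mathbb T^3$ we may assume $\dim E^u=2$. There $E^s$ and $E^u$ are always $C^1$ [HP]. We call $F$ *partially hyperbolic* if there is a dominated splitting $E^u=E^c\oplus E^+$, with $E^+$ the stronger direction. Such a map is *jointly integrable* if $E^s\oplus E^+$ is tangent to a foliation.

### 3.2 Main theorems

**Theorem 3.2.** *Suppose that*

- *(H1) $E^s$ and $E^u$ are $C^1$;*
- *(H2) $F$ and $F^{-1}$ are nondegenerate;*
- *(H3) $\mu^+/\lambda^++\mu^-/\lambda^-\ge1$.*

*Then $F$ has cutoff at $1/\lambda^++1/\lambda^-$.*

**Theorem 3.3.** *Let $A$ be a bunched hyperbolic automorphism of $\mathbb T^d$ and let $3\le r\le\infty$. Among volume preserving $C^r$ diffeomorphisms, $A$ has a $C^1$-neighbourhood containing a $C^r$-open and $C^r$-dense subset $\mathcal O$ on which (H1)–(H3) hold. Thus every $F\in\mathcal O$ satisfies*
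$$\lim_{\epsilon\to0}\frac{\tau_c}{\ln(1/\epsilon)}=\lim_{\epsilon\to0}\frac{\tilde\tau_c}{\ln(1/\epsilon)}=\frac1{\lambda^+(F)}+\frac1{\lambda^-(F)} .$$

**Theorem 3.4.** *Let $d=3$ and $\dim E^u=2$.*

*i) If $F$ is sufficiently $C^1$-close to a hyperbolic automorphism with non-real eigenvalues, then $F$ has cutoff at $1/\lambda^++1/\lambda^-$.*

*ii) Let $F$ be partially hyperbolic and not jointly integrable. Assume either (H3) or that every strong unstable leaf is dense. Then $F$ has cutoff at*
$$R_*=\frac1{\lambda^+}+\max\left\{\frac1{\lambda^-},\ \sup_{p\ \mathrm{periodic}}\frac{1-\chi^+(p)/\lambda^+}{\chi^-(p)}\right\}.$$

*iii) Let $F$ be jointly integrable, with middle exponent $\lambda^c$ and topological entropy $h_{\rm top}$. Then*
$$\frac1{\lambda^+}+\frac1{\lambda^-}+\frac{1-\lambda^c/\lambda^+}{h_{\rm top}}$$
*is a lower rate.*

Since $\chi^\pm(p)\ge\mu^\pm$, condition (H3) implies $R_*=1/\lambda^++1/\lambda^-$. Thus near a hyperbolic automorphism of $\mathbb T^3$ with real spectrum, $R_c=1/\lambda^++1/\lambda^-$ *if and only if* $F$ is not jointly integrable.

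Density of all strong unstable leaves is a robust property among the maps in ii), and it has been announced to hold for all of them; see [ACW]. We keep it as a hypothesis.

For comparison we record the linear case, without the diagonalizability assumed in [W]. For each irreducible factor $\mathsf p$ of the characteristic polynomial, let $h(\mathsf p)=\sum_{\mathsf p(\zeta)=0}\ln^+|\zeta|$. Then $\hat h=\min_{\mathsf p}h(\mathsf p)/\deg\mathsf p$.

**Proposition 3.5.** *Every ergodic toral automorphism has cutoff at $1/\hat h$.*

**Corollary 3.6.** *Let $A$ be bunched, and suppose that its eigenvalues have at least three distinct moduli. Then*
$$\lim_{\mathcal O\ni F\to A}R_c(F)<R_c(A).$$

**Proof.** The exponents of $F$ converge to those of $A$. If $h$ is the entropy of $A$, then
$$\frac1{\hat h}\ge\frac dh=\frac{\dim E^u}h+\frac{\dim E^s}h>\frac1{\lambda^+(A)}+\frac1{\lambda^-(A)}.\qquad∎$$

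In particular, no continuous function of the entropy, or of the Lyapunov spectrum, gives $R_c$ for all Anosov maps. We do not determine the constant near non-bunched automorphisms, or for nonlinear jointly integrable maps.

### 3.3 Smoothing by stable averages

In this section $F$ satisfies (H1) and is nondegenerate.

Fix a Markov partition $\{M_i\}$ of small diameter, and let $\omega_t(x)$ be the index of the rectangle containing $F^tx$. Let $P_j$ and $Q_a$ be the conditional expectations given $(\omega_t)_{t\ge j}$ and $(\omega_t)_{t\le a}$. They average over pieces of stable and unstable leaves, respectively. For $a\ge0$ and any $\eta>0$, the atoms of $Q_a$ have diameter at most $Ce^{-(1-\eta)\mu^+a}$.

Since $m$ is a Gibbs measure with Hölder potential, there is $\theta<1$ such that
$$\|P_jQ_a-Q_aP_j\|\le C\theta^{a-j}\quad(j\le a),\qquad\|P_jQ_a\|\le C\theta^{j-a}\quad(j>a).\tag{1}$$
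The second bound is exponential $\psi$-mixing. For the first, condition on $\omega_j,\dots,\omega_a$. The joint law of the earlier and later symbols then has density $1+O(\theta^{a-j})$ with respect to the product of its marginals. So both products of projections lie within $C\theta^{a-j}$ of the expectation given this block.

**Inverse branches.** Use an adapted metric and write $[y,z]=W^s_{\rm loc}(y)\cap W^u_{\rm loc}(z)$. Choose $x_i$ in the interior of $M_i$. Then $M_i=[V_i,S_i]$ with $V_i\subset W^u(x_i)$ and $S_i\subset W^s(x_i)$.

To avoid the irregular boundary of $V_i$, we enlarge $V_i$ to a closed ball $D_i\subset W^u(x_i)$ centred at $x_i$. Its radius is small, but much larger than the diameter of the partition. We identify $D_i$ with a Euclidean ball and put $D=\bigsqcup D_i$.

By (H1), $(y,z)\mapsto[y,z]$ is a $C^1$ chart. Holonomy Jacobians are Hölder, so $m$ has a positive Hölder density $\rho_i(y,z)$ in this chart. Put $\rho(y)=\int_{S_i}\rho_i(y,z)\,dz$.

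For an allowed transition $i\to i'$, the map $y\mapsto[F^{-1}y,x_i]$ sends a neighbourhood $D'_{i'}$ of $D_{i'}$ into $D_i$. Composing these maps along an allowed word $w=i_0\dots i_n$ gives $\gamma_w:D'_{i_n}\to D_{i_0}$. The Markov property says that
$$F^n[\gamma_wy,S_{i_0}]=[y,S_w],\tag{2}$$
where the sets $S_w$ with $i_n=i$ tile $S_i$ up to null sets. Define
$$J_w=|\det D\gamma_w|,\qquad B_w=(D\gamma_w)^{-\top},\qquad\mathcal L^nv(y)=\sum_wJ_w(y)\,v(\gamma_wy).$$
Each $J_w$ is Hölder. We need three consequences of (2).

(a) By volume preservation, $p_w(y)=J_w(y)\rho(\gamma_wy)/\rho(y)$ is the mass of $S_w$ under the probability $\rho_i(y,z)\,dz/\rho(y)$. In particular $\sum_wJ_w\le C$. Differentiating (2) gives $|B_w(y)\xi|\asymp|\xi_x\circ DF^n(F^{-n}x)|$ for $x\in[y,S_w]$.

(b) Let $v(y)=\int_{S_i}f([y,z])\rho_i(y,z)\,dz$. Then for $j\ge0$ and $[y,z]\in M_i$,
$$(P_jf)(F^{-j}[y,z])=\mathcal L^jv(y)/\rho(y).$$

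(c) For each $n$, the sets $\gamma_w(D'_{i_n})$ overlap at most $C$ times, with $C$ independent of $n$. Indeed, fix $i_0$ and apply $F^n$. The sets become discs of bounded diameter in one unstable leaf. These discs contain the essentially disjoint sets $F^n\gamma_w(V_{i_n})$, whose volumes are bounded below.

By (a), (c) and the Cauchy–Schwarz inequality, $\|\mathcal L^nv\|_{L^2(D)}\le C\|v\|_{L^2(D)}$.

**Lemma 3.7.** *For each $\eta>0$ and all sufficiently small $s>0$,*
$$K_n:=\sup_{y\in D,\ |\xi|=1}\sum_wJ_w(y)|B_w(y)\xi|^{-2s}\le Ce^{-2s(1-\eta)\lambda^+n}.$$

**Proof.** Choosing branches with probabilities $p_w(y)$ defines a Feller chain
$$(y,\xi)\mapsto(\gamma_wy,\ B_w\xi/|B_w\xi|)$$
on the compact unit cotangent bundle of $D$. Let $Z_n=\ln|B_w(y)\xi|$, and let $\mathcal E$ be the shift invariant event $\liminf Z_n/n\ge\lambda^+$.

Each fibre $[y,S_i]$ contains a stable ball of uniform radius. A fixed backward iterate of it therefore contains a stable ball of radius $r_0$. By (a) and nondegeneracy, $\mathcal E$ has probability at least $c'>0$ from every state. The conditional probabilities of $\mathcal E$ given the first $n$ steps are thus at least $c'$, and they converge almost surely to $1_{\mathcal E}$. So $\mathcal E$ has probability one from every state.

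By Fatou's lemma, $Z_1$ has mean at least $\lambda^+$ under every stationary measure. It follows that
$$\liminf_{n\to\infty}\ \inf_{y,\xi}\ \mathbb E_{y,\xi}Z_n/n\ge\lambda^+,$$
since otherwise a limit of averaged distributions of the chain would be a stationary measure with smaller mean.

Fix $N$ with $\inf\mathbb EZ_N\ge(1-\eta/2)\lambda^+N$. As $Z_N$ is bounded, Taylor expansion gives $\sup\mathbb Ee^{-2sZ_N}\le e^{-2s(1-\eta)\lambda^+N}$ for small $s$. The Markov property and $J_w\asymp p_w$ finish the proof. ∎

**Proposition 3.8.** *For each $\eta\in(0,1)$ and all sufficiently small $s>0$,*
$$\|\mathcal L^nv\|_{H^s(D)}\le Ce^{-s(1-\eta)\lambda^+n}\|v\|_{H^s(D)}+C\|v\|_{L^2(D)}.$$

**Proof.** Take $s$ below the Hölder exponents of $J_w$ and $\rho_i$. With $d_u=\dim E^u$, put
$$[v]_O^2=\iint_{O\times O}\frac{|v(y)-v(y')|^2}{|y-y'|^{d_u+2s}}\,dy\,dy' ,$$
and $[v]_D^2=\sum_i[v]^2_{D_i}$. On $\mathbb R^{d_u}$ we omit the subscript. There $[v]^2=c_s\int|\xi|^{2s}|\hat v|^2$.

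Fix $N$. Take a smooth partition of unity $\chi_\beta$ on $D$, supported in balls $O_\beta$ with centres $y_\beta\in D$, such that the doubled balls have bounded overlap. For a word $w$ with $N$ transitions, let $\ell_w$ be the affine approximation of $\gamma_w$ at $y_\beta$. Choose the balls so small, depending on $N$, that $J_w/J_w(y_\beta)\le2$ on $2O_\beta$ and $\gamma_w\circ\ell_w^{-1}$ is $2$-bi-Lipschitz on $\ell_w(2O_\beta)$.

Write
$$\chi_\beta\mathcal L^Nv=\sum_wJ_w(y_\beta)u_w,\qquad u_w=\chi_\beta\frac{J_w}{J_w(y_\beta)}\,v\circ\gamma_w .$$
At each frequency, the Cauchy–Schwarz inequality gives
$$|\xi|^{2s}\Big|\sum_wJ_w(y_\beta)\hat u_w(\xi)\Big|^2\le K_N\sum_wJ_w(y_\beta)|B_w(y_\beta)\xi|^{2s}|\hat u_w(\xi)|^2 .$$
Integrating and changing variables linearly, we get
$$[\chi_\beta\mathcal L^Nv]^2\le K_N\sum_w[u_w\circ\ell_w^{-1}]^2 .$$
The function $u_w\circ\ell_w^{-1}$ is $v$ composed with a $2$-bi-Lipschitz map and multiplied by a compactly supported Hölder function bounded by $2$. The double integral formula therefore gives
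$$[u_w\circ\ell_w^{-1}]^2\le C[v]^2_{\gamma_w(2O_\beta)}+C_N\|v\|^2,$$
with $C$ independent of $N$. Sum over $w$ and $\beta$, using (c) and the bounded overlap of the balls:
$$[\mathcal L^Nv]_D^2\le C\sum_\beta[\chi_\beta\mathcal L^Nv]^2\le CK_N[v]_D^2+C_N\|v\|^2 .$$
By Lemma 3.7 with $\eta/2$, we can fix $N$ so that $CK_N\le e^{-2s(1-\eta)\lambda^+N}$. Iterating, with the uniform $L^2$ bound, proves the proposition. ∎

We shall also use an elementary approximation lemma, proved in Section 4.

**Lemma 3.9.** *Let $\pi$ map a finite measure space to a Euclidean space or a torus, with image measure at most $C$ times Lebesgue measure. Let $\mathbb E$ be a conditional expectation whose atoms have $\pi$-images of diameter at most $t$. Then, for $0<s\le1$,*
$$\|(1-\mathbb E)(u\circ\pi)\|\le Ct^s\|u\|_{H^s}.$$

**Corollary 3.10.** *Let $\eta\in(0,1)$ and $L'=L/(1-\eta)$. For all small $\sigma>0$, all admissible $f$ and all integers $j\le a$,*
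$$\|(1-Q_a)P_jf\|\le Ce^{-\sigma\mu^+(a-j)}\big(1+e^{\sigma(L'-\lambda^+j)}\big).\tag{3}$$
*Moreover, for each $\delta>0$, $\|P_jf\|\to0$ uniformly over admissible $f$ and $j\ge(1+\delta)L/\lambda^+$.*

**Proof.** Put $\sigma=s(1-\eta)$. Interpolation between $L^2$ and $H^1$ in the variable $y$ gives $\|v\|_{H^s}\le Ce^{sL}$ for the function $v$ in (b). Hence, for $j\ge0$,
$$\|\mathcal L^jv/\rho\|_{H^s}\le C\big(1+e^{\sigma(L'-\lambda^+j)}\big).\tag{4}$$
Extend this function from each ball to $\mathbb R^{d_u}$ and apply Lemma 3.9 to $Q_{a-j}$. This gives (3).

For $j<0$, use (1) and Lemma 3.9 on the torus:
$$\|(1-Q_a)P_jf\|\le\|(1-Q_a)f\|+C\theta^{a-j}\le Ce^{\sigma(L'-\mu^+a)}+C\theta^{a-j}.$$
This implies (3) for small $\sigma$, since $\mu^+a\ge\mu^+(a-j)+\lambda^+j$.

For the last assertion, choose $\eta$ with $L'<(1+\delta/2)L$. Put $j'=\lceil L'/\lambda^+\rceil$ and take $a$ midway between $j'$ and $j$. Then
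$$\|P_jf\|\le\|(1-Q_a)P_{j'}f\|+\|P_jQ_a\|\to0.\qquad∎$$

### 3.4 The proof of Theorem 3.2

Put $R=1/\lambda^++1/\lambda^-$. By Theorem 2.3 and Proposition 2.4, it suffices to show that $\Gamma_\epsilon(n)\to0$ when $\lim n/L>R$. Choose $\eta$ so that $\Delta=n-RL'\ge cL$, and put $t=L'/\lambda^+$.

Let $f,f'$ be admissible and let $Y=U^nf'$. Apply (3) to $F$ and to $F^{-1}$. For $j\le a$ we get
$$\|(1-Q_a)P_jf\|\le Ce^{-\sigma\mu^+(a-j)}\big(1+e^{\sigma\lambda^+(t-j)}\big),\tag{5}$$
$$\|(1-P_j)Q_aY\|\le Ce^{-\sigma\mu^-(a-j)}\big(1+e^{\sigma\lambda^-(a-t-\Delta)}\big).\tag{6}$$
In (6) we used $L'-\lambda^-(n-a)=\lambda^-(a-t-\Delta)$.

Let $l=\lfloor\Delta/4\rfloor$, $j_0=-\lceil L'/\mu^-\rceil$ and $j_1=\lceil t\rceil+2l$. The projections $P_j$ decrease with $j$, so
$$\langle f,Y\rangle=\langle f,(1-P_{j_0})Y\rangle+\sum_{j=j_0}^{j_1-1}\langle P_jf,(1-P_{j+1})Y\rangle+\langle P_{j_1}f,Y\rangle.\tag{7}$$
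The last term tends to zero by Corollary 3.10. The first does so by Lemma 3.9, because $F^n$ maps the atoms of $P_{j_0}$ to sets of diameter $o(\epsilon)$.

For any $a>j$, the $j$th summand is, by (1), at most
$$\|(1-Q_a)P_jf\|+\|(1-P_{j+1})Q_aY\|+C\theta^{a-j}$$
in absolute value. Choose
$$a=j+l+\Big\lceil\frac{\lambda^+}{\mu^+}\max(t-j,0)\Big\rceil .$$
By (5), the first and third terms are $O(e^{-cl})$. If $j\ge t$, then $a-t\le3l+1\le\Delta$, and (6) gives the same bound for the second term. If $j<t$, then
$$\lambda^-(a-t-\Delta)-\mu^-(a-j)\le\Big[(\lambda^--\mu^-)\frac{\lambda^+}{\mu^+}-\lambda^-\Big](t-j)+\lambda^-(l+1-\Delta).$$
The bracket is nonpositive exactly when (H3) holds. So (6) again gives $O(e^{-cl})$.

There are $O(L)$ summands and $l\ge cL$. Hence (7) tends to zero, uniformly in $f$ and $f'$. ∎

### 3.5 The proof of Theorem 3.3

For $F$ sufficiently $C^1$-close to $A$, all uniform expansion and contraction rates are close to those of $A$. Bunching and the $C^1$ section theorem [HPS] give (H1). Bunching also gives (H3), because
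$$\frac{\mu^+}{\lambda^+}+\frac{\mu^-}{\lambda^-}\ge\frac{\mu^++\mu^-}{\max(\lambda^+,\lambda^-)}>1.$$
It remains to obtain (H2).

Let $E^+\subset E^u$ continue the spectral subspace of $A$ belonging to its eigenvalues of largest modulus. This dominating bundle is Hölder, with an exponent uniform near $A$. All growth rates on $E^+$ are close to $\lambda^+(A)$, so the cocycle $DF|E^+$ is fibre bunched. By [KS], for $z\in W^u(y)$ the limit
$$\mathrm{Hol}^u_{y,z}=\lim_{n\to\infty}DF^n(F^{-n}z)\circ I\circ DF^{-n}(y):\ E^+(y)\to E^+(z)\tag{8}$$
exists, where $I$ denotes orthogonal projection between nearby fibres. The convergence is exponential. The maps (8) are invertible, equivariant, and continuous for bounded leaf distance. In particular,
$$|DF^{-n}\mathrm{Hol}^u_{y,z}v|\asymp|DF^{-n}v|,\qquad n\ge0.\tag{9}$$

Let $p$ be the continuation of the fixed point $0$. Call $F$ *twisting* if the following holds. For every nonzero $v\in E^+(p)$ and every nonzero $\xi$ annihilating $E^s(p)$, there are $j\ge0$ and $z\in W^s(p)\cap W^u(p)$ with
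$$\xi_z\big(\mathrm{Hol}^u_{p,z}DF^jv\big)\ne0.$$
The choice $z=p$ is allowed.

**Lemma 3.11.** *A twisting map is nondegenerate.*

**Proof.** By compactness, finitely many pairs $(j_i,z_i)$, $1\le i\le N$, suffice for all $v$ and $\xi$. For $x,y$ in a small neighbourhood $V$ of $p$, the point $z_i$ has a continuation
$$z_i(x,y)\in W^s(x)\cap W^u(F^{j_i}y).$$
By continuity, for every nonzero $\xi$ annihilating $E^s(x)$ and every nonzero $v\in E^+(y)$, some $z=z_i(x,y)$ satisfies
$$\xi_z(v')\neq0,\qquad v'=\mathrm{Hol}^u_{F^{j_i}y,z}DF^{j_i}v.$$

By Oseledets' theorem, for almost every $y$ there is $v\in E^+(y)$ with $n^{-1}\ln|DF^{-n}v|\to-\lambda^+$. By (9), the set of such $y$ is a union of unstable leaves. By absolute continuity, it has full measure in a small stable disc $S\subset V$. For such $y$ and $v$, the point $z$ above is fast for $\xi$, because
$$|\xi_z\circ DF^n(F^{-n}z)|\ge|\xi_z(v')|/|DF^{-n}v'|.$$

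Given $x$ and $\xi$, one index $i$ works for at least a fraction $1/N$ of $S$. The map $y\mapsto z_i(x,y)$ is $F^{j_i}$ followed by an unstable holonomy. It is injective on $S$, with Jacobian bounded below uniformly in $x$. This verifies Definition 3.1 for $x\in V$. Stable leaves are dense, so all stable balls of some fixed radius meet $V$. The condition therefore holds for every $x$. ∎

**Openness.** For homoclinic $z$, put
$$\Phi_z=\mathrm{Hol}^s_{z,p}\circ\mathrm{Hol}^u_{p,z}:\ E^+(p)\to T_p\mathbb T^d/E^s(p),$$
where $\mathrm{Hol}^s$ is the derivative of stable holonomy, acting on $T\mathbb T^d/E^s$. The twisting condition reads $\xi(\Phi_zDF^jv)\neq0$.

Since $E^s$ is $C^1$, we have $\mathrm{Hol}^s_{F^nz,p}=I+O(\operatorname{dist}(F^nz,p))$. Equivariance and bunching then give
$$\mathrm{Hol}^s_{z,p}=\lim_{n\to\infty}DF^n(p)^{-1}\circ I\circ DF^n(z)\tag{10}$$
on the quotient bundle. The limits (8) and (10) converge uniformly in a $C^3$-neighbourhood of $F$. Hence $\Phi_z$ depends continuously on $F$. As finitely many $z$ suffice, twisting is an open condition.

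**Density.** It is enough to make the maps $\Phi_z$ span all linear maps $E^+(p)\to T_p\mathbb T^d/E^s(p)$. Suppose that finitely many of them span a proper subspace $\Sigma$. Take $z\ne p$ on a new homoclinic orbit. If $\Phi_z\notin\Sigma$, add it to the family.

Otherwise choose a ball around $z$ that avoids $p$, the rest of the orbit of $z$, and the orbits already used. For any traceless matrix $X$ there is a smooth divergence-free field supported in this ball and equal to $X(x-z)$ near $z$. To construct it, cut off a primitive of the corresponding closed $(d-1)$-form. Let $\phi_t$ be its flow, and replace $F$ by $\phi_t\circ F$.

Along the chosen orbits, only the derivative at $F^{-1}z$ changes. The space $E^+$ is determined by derivatives along the backward orbit, and $E^s$ by those along the forward orbit. By (8) and (10), the earlier maps $\Phi$ are unchanged, while $\Phi_z$ becomes
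$$\mathrm{Hol}^s_{z,p}\circ e^{tX}\circ\mathrm{Hol}^u_{p,z}.$$
Since $E^+(z)$ is a proper subspace, the restriction of a traceless $X$ to it is arbitrary. We can therefore choose $X$ so that the derivative at $t=0$ lies outside $\Sigma$. The span then grows for arbitrarily small $t\neq0$. Finitely many such steps prove density.

Let $\mathcal O$ be the set where both $F$ and $F^{-1}$ are twisting. It is open and dense, and Lemma 3.11 gives (H2) on it. ∎

### 3.6 The proof of Theorem 3.4

The holonomies (8) always exist when $E^+$ is a line, so Lemma 3.11 applies in that case without closeness to a linear map. The unstable bundle of $F^{-1}$ is a line, so $F^{-1}$ is twisting, with $z=p$.

**Part i).** Here $E^+=E^u$, and $DF(p)|E^u$ has no real eigenvector. So $v$ and $DF(p)v$ span $E^u(p)$, and $F$ is twisting. Theorem 3.2 applies.

**Part ii).** Suppose that $F$ is not twisting. Then for some $\xi\neq0$, the covector $\xi_z$ annihilates $E^+(z)$ at all homoclinic points, and hence on all of $W^s(p)$. This leaf is dense, so the derivative of every stable holonomy between unstable leaves preserves $E^+$. By unique integrability of $E^+$, these holonomies preserve strong unstable leaves. Thus $F$ is jointly integrable, contrary to assumption.

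Hence (H2) holds, and the case (H3) follows from Theorem 3.2. We now assume that all strong unstable leaves are dense.

*Lower bound.* In view of Theorem 2.3, it suffices to treat one periodic point $p$. Write $\chi^\pm=\chi^\pm(p)$. Volume preservation gives $\chi^+<\chi^-$. For small $\delta$ put
$$t_-=\Big\lfloor\frac{(1-\delta)L}{\chi^-}\Big\rfloor,\qquad r=\epsilon^\delta e^{-\chi^+t_-},\qquad t_+=\Big\lfloor\frac{\ln(r/\epsilon)-\delta L}{\lambda^+}\Big\rfloor .$$
Let $f$ be the indicator of $E=[W^u_r(p),S]$, where $S$ is a fixed short stable arc through $p$. Take $\kappa,\eta$ small compared with $\delta$.

Almost every $z\in S$ is Birkhoff generic for $F^{-1}$, and the backward orbit of $[y,z]$ approaches that of $z$ uniformly in $y$. So for most $x\in E$, the segment of length $t_+$ ending at $x$ is $(\lambda^+,\eta)$-regular. By Lemma 2.1, the forward pseudo-orbits in Lemma 2.2 end within $o(r)$ of $x$.

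For $x\in E$ and $i\le t_-$, the distance from $F^ix$ to $F^ip$ is at most $Ce^{-ci}+\epsilon^{\delta/2}$. The reversed segment is therefore $(\chi^-,\eta)$-regular for $F^{-1}$, and backward pseudo-orbits follow it within $o(1)$. In the $C^1$ product charts along the orbit of $p$, the map $F^{-1}$ acts on the unstable coordinate by a contraction independent of the stable coordinate. The error in the unstable coordinate is thus $O(\epsilon^{1-\kappa})=o(r)$.

Both kinds of pseudo-orbit consequently end in $E$ for most $x\in E$. Lemma 2.2, with $\delta\to0$, shows that $1/\lambda^++(1-\chi^+/\lambda^+)/\chi^-$ is a lower rate.

*Upper bound.* Let $\varphi=\ln\|DF|E^+\|$ and $\psi=-\ln\|DF|E^s\|$, with Birkhoff sums $\varphi_t$ and $\psi_t$. Put $q=R_*-1/\lambda^+$. Then $q\lambda^-\ge1$, and $\varphi/\lambda^++q\psi$ has mean at least $1$ on each periodic orbit. Periodic measures are dense among invariant measures, so uniformly on $\mathbb T^3$,
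$$\varphi_t/\lambda^++q\psi_t\ge t-o(t)\qquad(t\to\infty).\tag{11}$$

*First step.* A $u$-Gibbs measure is an invariant probability with absolutely continuous conditionals on strong unstable leaves. Theorem A of [ALOS] states that, for a conservative $C^2$ partially hyperbolic Anosov map of $\mathbb T^3$ with expanding centre that is not jointly integrable, every fully supported ergodic $u$-Gibbs measure is SRB. Here the SRB measure is $m$. Ergodic components of $u$-Gibbs measures are $u$-Gibbs, and their supports contain strong unstable leaves. So $m$ is the only $u$-Gibbs measure.

It follows that $\psi_t/t\to\lambda^-$ in measure on strong unstable arcs, uniformly over arcs with length in $[1,C]$. To see this, take arcs and times $t\to\infty$ for which a fixed fraction of each arc deviates by a fixed amount in a fixed direction. The time averages of the images of arclength accumulate on $u$-Gibbs measures [PS], hence on $m$. The averages started from the deviating subsets accumulate on invariant probabilities bounded by $Cm$. By ergodicity these also equal $m$, a contradiction.

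Now let $I$ be a strong unstable arc of length $r\le1$, with $\ln(1/r)=O(L)$, and let $0\le b=O(L)$. We claim that for each $\delta>0$,
$$\ln(1/r)/\lambda^++q\psi_b\ge b-\delta L\tag{12}$$
outside a fraction $o(1)$ of $I$, uniformly.

Let $t$ be the first time that $F^tI$ has length at least one. Bounded distortion gives $\varphi_i\le\ln(1/r)+C$ on $I$ for $i\le t$. Apply (11) up to time $\min(b,t)$. For the remaining steps use the law of large numbers on $F^tI$ and $q\lambda^-\ge1$. This proves (12). By absolute continuity of the strong unstable foliation within unstable leaves, (12) also holds outside a fraction $o(1)$ of every unstable disc of radius comparable to $r$.

*Second step.* Suppose that $\lim n/L>R_*$, and fix $\delta$ small compared with the difference. Let $f,f'$ be admissible and let $Y=U^nf'$.

Telescope as in (7), using a bounded number of indices from $0$ to $\lceil(1+\delta)L/\lambda^+\rceil$, with gaps at most $\delta L$. The last term tends to zero by Corollary 3.10. Each other term has the form $\langle u,(1-P_{j'})Y\rangle$. Here either $u=P_jf$ and $j<j'\le j+\delta L$, or $u=f$ and $j=j'=0$.

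Let $\Omega$ be the union of the atoms of $P_{j'}$ on which $\psi_{n-j'}\circ F^{j'}<(1+\delta)L$ throughout. By bounded distortion, $F^n$ maps every other atom to a set of diameter $O(\epsilon^{1+\delta})$. Lemma 3.9 gives
$$|\langle u,(1-P_{j'})Y\rangle|\le\|1_\Omega u\|+C\epsilon^\delta .$$

Define $r$ by $\ln(1/r)=(1+2\delta)L-\lambda^+j$, so that $r\le\epsilon^\delta$. On $F^j\Omega$ we have $\psi_{n-j}\le(1+C\delta)L$. Hence
$$\ln(1/r)/\lambda^++q\psi_{n-j}\le(R_*+C\delta)L-j<n-j-\delta L .$$
By (12), $F^j\Omega$ occupies a fraction $o(1)$ of every unstable disc of radius comparable to $r$.

In the charts $[y,z]$, let $\bar u$ be the average of $u\circ F^{-j}$ over $y$-discs of radius $r$, using the extension to $D$ given by (b). Estimate (4) with $\eta<\delta$ gives $\|u\circ F^{-j}-\bar u\|=o(1)$. For $u=f$ the same follows from admissibility. Jensen's inequality and Fubini's theorem give $\int_{F^j\Omega}|\bar u|^2=o(1)$.

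Thus $\|1_\Omega u\|\to0$, and so $\Gamma_\epsilon(n)\to0$. Proposition 2.4 completes part ii).

**Part iii).** Let $\Psi$ be a lift of the conjugacy from $F$ to its linear part $A$. Write $(\Psi^s,\Psi^c,\Psi^+)$ for its components in an eigenbasis of $A$. By [GS, Theorem 1.1 and Lemma 2.2], joint integrability has two consequences:

- every periodic centre exponent equals that of $A$;
- $\Psi$ maps the centre foliation and the foliation tangent to $E^s\oplus E^+$ to their linear counterparts.

Livšic's theorem gives $\|DF^n|E^c\|\asymp e^{\lambda^cn}$. Iterating a centre arc until it has unit length shows that $\Psi^c$ is locally bi-Lipschitz along centre leaves. It is constant on the transverse leaves. Thus $\Psi^c$ is Lipschitz, with gradient bounded below almost everywhere. By the coarea formula, its distribution on a fundamental domain is absolutely continuous.

Put
$$t_+=\Big\lfloor\frac{(1-\delta)L}{\lambda^+}\Big\rfloor,\qquad K=\epsilon^{\delta-1}e^{-\lambda^ct_+},\qquad t_-=\Big\lfloor\frac{(1-\delta)L}{\lambda^-}\Big\rfloor+\Big\lfloor\frac{\ln K}{h_{\rm top}}\Big\rfloor .$$
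Then $K\to\infty$. Minkowski's theorem gives a nonzero $k\in\mathbb Z^3$ whose dual coordinates satisfy
$$|k_+|\le1,\qquad|k_c|\le K,\qquad|k_s|\le C/K.$$
Since $A$ is irreducible, $k_s\neq0$, so $|k_c|\to\infty$. Let $f=e^{2\pi ik\cdot\Psi}$. As $k_+$ and $k_s$ are bounded, the Riemann–Lebesgue lemma gives $\int f\to0$.

Let $e_i$ be the difference between the $\Psi$-images of a pseudo-orbit and of the corresponding true orbit. Then $e_{i+1}-A^{\pm1}e_i$ is $o(1)$, and its centre component is $O(\epsilon^{1-\kappa})$. Take $\kappa$ small compared with $\delta$. For most starting points we obtain the following final errors.

- Forward in time, Lemma 2.1 gives $e=o(1)$. Also $|e^c|\le C\epsilon^{1-\kappa}e^{\lambda^ct_+}=o(1/K)$.
- Backward in time, contraction gives $e^+=o(1)$ and $e^c=o(1/K)$. Lemma 2.1 gives $e^s=o(1)$ after the first $\lfloor(1-\delta)L/\lambda^-\rfloor$ steps. Each further step expands by $e^{h_{\rm top}}$, so at the end $e^s=o(K)$.

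In both cases $k\cdot e=o(1)$. Apply Lemma 2.2 and let $\delta\to0$. ∎

## 4. Technical proofs

### Proof of Proposition 2.4

Write $g=g_1+g_2$, with $g_1\in C_c^\infty$ and $\|g_2\|_{L^1}$ as small as we wish. Correspondingly $G=G_1+G_2$, and $\|\nabla G_1f\|\le C\|f\|/\epsilon$. Hence
$$\|\tilde T^{(n)}\|\le C(g_1)\Gamma_\epsilon(n)+3\|g_2\|_{L^1},$$
which settles the coarse-grained case. For the noisy case we show that only the first and last few kicks matter.

*First step.* Let $\Lambda=\max\|DF^{\pm1}\|_\infty$ and take $\|g_2\|_{L^1}\le1/(2\Lambda)$. Let $N=\lceil\delta L\rceil$, with $\delta\ln\Lambda<1/4$. The identity
$$T^N=\sum_{i<N}(G_2U)^iG_1U\,T^{N-1-i}+(G_2U)^N$$
shows that, for a unit vector $f\in L^2_0$,
$$T^Nf=f_1+O(2^{-N}),\qquad f_1\in L^2_0,\quad\|\nabla f_1\|\le C/\epsilon.\tag{13}$$
The same holds for $T^*$.

*Second step.* Let $\nabla_s$ and $\nabla_u$ be the derivatives along $E^s$ and $E^u$, measured in an adapted metric. Then $\|\nabla_sU\phi\|\le\vartheta\|\nabla_s\phi\|$ and $\|\nabla_uU^{-1}\phi\|\le\vartheta\|\nabla_u\phi\|$ for some $\vartheta<1$. Since the bundles are Lipschitz,
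$$\|\nabla_{s}\,[\phi(\cdot+v)]\|\le\|\nabla_{s}\phi\|+C|v|\,\|\nabla\phi\|,\tag{14}$$
and likewise for $\nabla_u$.

Choose $\kappa\in(0,1/4]$ with $\vartheta^N\le\epsilon^{2\kappa}$. Condition the noise on displacements of size at most $\zeta=\epsilon^{1-\kappa}$. The resulting operators $\bar G$ and $\bar T$ satisfy $\|G-\bar G\|\le C\epsilon^{\kappa\alpha}$. The function $\phi=\bar T^Nf_1$ is then within $C\epsilon^c$ of $T^{2N}f$. Iterating (14) gives
$$\|\nabla\phi\|\le C\epsilon^{-5/4},\qquad\|\nabla_s\phi\|\le C(\vartheta^N+\zeta\Lambda^N)/\epsilon\le C\epsilon^{2\kappa-1}.$$
The bound on $\nabla_s$ persists for $U^i\phi$, $i\ge0$. Similarly, if $\|f'\|\le1$, then $T^{*2N}f'$ is within $C\epsilon^c$ of a function $\phi'$ with
$$\|\nabla\phi'\|\le C\epsilon^{-5/4},\qquad\|\nabla_u\phi'\|\le C\epsilon^{2\kappa-1}.$$

*Third step.* For $|v|\le\zeta$, write
$$\phi'(\cdot+v)-\phi'=\int_0^1\partial_v\phi'(\cdot+tv)\,dt,$$
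and split the constant field $v$ into its $C^1$ stable and unstable components. Pair with $U^i\phi$. Bound the unstable part by (14), and integrate the stable part by parts. Averaging over $v$ gives
$$|\langle(\bar G-1)U^i\phi,\phi'\rangle|\le C\zeta\big(1+\|\nabla_s\phi\|+\|\nabla_u\phi'\|+\zeta\|\nabla\phi'\|\big)\le C\epsilon^\kappa .$$
Thus $\|T^{2N}(G-1)U^iT^{2N}\|\le C\epsilon^c$ for all $i\ge0$.

Finally, put $n'=n-4N$ and expand $T^{n'}-U^{n'}=\sum_{i<n'}T^i(G-1)U^{n'-i}$. Together with (13), this gives
$$\|T^n\|\le\|T^{2N}U^{n'}T^{2N}\|+Cn\epsilon^c\le C\,\Gamma_\epsilon(n-4N)+Cn\epsilon^c .$$
For small $\delta$, the right side tends to zero. ∎

### Proof of Lemma 3.9

Let $\bar u$ be the average of $u$ over balls of radius $t$. If $|y-y'|\le t$, then $|\bar u(y')-u(y)|^2$ is at most $C$ times the mean of $|u(y+v)-u(y)|^2$ over $|v|\le2t$. Since $\mathbb E$ is an orthogonal projection,
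$$\|(1-\mathbb E)(u\circ\pi)\|\le\|u\circ\pi-\mathbb E(\bar u\circ\pi)\|\le C\sup_{|v|\le2t}\|u(\cdot+v)-u\|\le Ct^s\|u\|_{H^s}.\qquad∎$$

### Proof of Proposition 3.5

The lower bound follows the use of Minkowski's theorem in [FW]. The upper bound uses algebraic norms, as [FI] does for irreducible matrices.

Let $B$ be the transpose of the automorphism. For an irreducible factor $\mathsf p$, the space $V_{\mathsf p}=\ker\mathsf p(B)$ is rational, and $B$ is diagonalizable on it. Decompose a nonzero integer vector $k\in V_{\mathsf p}$ into eigenvectors $k_\zeta$. These are Galois conjugates with bounded denominators, so $\prod_\zeta|k_\zeta|\ge c$. Therefore
$$|k|+|B^nk|\ge c\max_\zeta\max(1,|\zeta|)^n|k_\zeta|\ge ce^{\hat hn}.$$

For any nonzero $k\in\mathbb Z^d$, factor its minimal annihilating polynomial as $\mathsf p\mathsf q$, with $\mathsf p$ irreducible. Then $\mathsf q(B)k$ is a nonzero integer vector in $V_{\mathsf p}$. There are finitely many possible $\mathsf q$, and $\mathsf q(B)$ commutes with $B$. So the same bound holds for $k$, with a smaller $c$.

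The operators $T^{n+1}$ and $\tilde T^{(n)}$ permute Fourier modes with weights. Each weight contains two factors $\hat g(\epsilon k)\hat g(\epsilon B^nk)$. Both norms are therefore at most $\sup\{|\hat g(\xi)|:|\xi|\ge c\epsilon e^{\hat hn}\}$, and $1/\hat h$ is an upper rate.

Conversely, take $\mathsf p$ attaining $\hat h$, and an irreducible rational invariant subspace of $V_{\mathsf p}$. In this subspace, the body
$$|k_\zeta|\le Ce^{\hat hn}\max(1,|\zeta|)^{-n}$$
has volume independent of $n$. For large $C$ it contains an integer vector $k\ne0$, and then $|B^lk|\le Ce^{\hat hn}$ for $0\le l\le n$. Since $1-\hat g(\xi)\le C|\xi|^\alpha$, both norms at time $n$ are at least $1-C(n+1)(\epsilon e^{\hat hn})^\alpha$. So $1/\hat h$ is a lower rate. ∎

## Bibliography

[ACW] A. Avila, S. Crovisier, A. Wilkinson, *Minimality of strong foliations of Anosov and partially hyperbolic diffeomorphisms*, arXiv:2504.01085.

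[ALOS] S. Alvarez, M. Leguil, D. Obata, B. Santiago, *Rigidity of U-Gibbs measures near conservative Anosov diffeomorphisms on $\mathbb T^3$*, J. Eur. Math. Soc. 28 (2026), 2659–2750.

[Bo] R. Bowen, *Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms*, Lecture Notes in Math. 470, 1975.

[BV] C. Bonatti, M. Viana, *Lyapunov exponents with multiplicity 1 for deterministic products of matrices*, Ergodic Theory Dynam. Systems 24 (2004).

[DD] J. DeWitt, D. Dolgopyat, *Conservative coexpanding on average diffeomorphisms*, arXiv:2503.06855.

[ELM] T. Elgindi, K. Liss, J. Mattingly, *Optimal enhanced dissipation and mixing for a time-periodic, Lipschitz velocity field on $\mathbb T^2$*, arXiv:2304.05374.

[FI] Y. Feng, G. Iyer, *Dissipation enhancement by mixing*, Nonlinearity 32 (2019); arXiv:1806.03699.

[FK] H. Furstenberg, Y. Kifer, *Random matrix products and measures on projective spaces*, Israel J. Math. 46 (1983).

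[FNW] A. Fannjiang, S. Nonnenmacher, L. Wołowski, *Dissipation time and decay of correlations*, Nonlinearity 17 (2004).

[FW] A. Fannjiang, L. Wołowski, *Noise induced dissipation in Lebesgue-measure preserving maps on $d$-dimensional torus*, J. Stat. Phys. 113 (2003).

[GS] S. Gan, Y. Shi, *Rigidity of center Lyapunov exponents and su-integrability*, Comment. Math. Helv. 95 (2020); arXiv:1905.07896.

[HP] M. Hirsch, C. Pugh, *Stable manifolds and hyperbolic sets*, Proc. Sympos. Pure Math. 14 (1970).

[HPS] M. Hirsch, C. Pugh, M. Shub, *Invariant Manifolds*, Lecture Notes in Math. 583, 1977.

[ILN] G. Iyer, E. Lu, J. Nolen, *Using Bernoulli maps to accelerate mixing of a random walk on the torus*, arXiv:2303.03528.

[KS] B. Kalinin, V. Sadovskaya, *Cocycles with one exponent over partially hyperbolic systems*, Geom. Dedicata 167 (2013).

[PS] Ya. Pesin, Ya. Sinai, *Gibbs measures for partially hyperbolic attractors*, Ergodic Theory Dynam. Systems 2 (1982).

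[T] M. Tsujii, *Virtually expanding dynamics*, arXiv:2203.16103.

[TZ] Z. Tao, M. Zworski, *Optimal enhanced dissipation for contact Anosov flows*, preprint, 2023.

[W] L. Wołowski, *Noise Induced Dissipation in Discrete-Time Classical and Quantum Dynamical Systems*, dissertation, UC Davis, 2004; arXiv:nlin/0406062.
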